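\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{exX}{Example $\mathbf X$}
\newtheorem*{exM}{Example $\mathbf M$}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\title{A complete widely-connected space that is biconnected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, in ZFC, a Polish space that is both widely-connected and biconnected. It has no dispersion point, which answers a question of Lipham. It has no indecomposable compactification, which answers questions of Mioduszewski and refutes a conjecture of Bellamy. We also remove the Continuum Hypothesis from Miller's theorem on biconnected plane sets, and show that ZFC does not decide whether an indecomposable continuum can have a dense biconnected $G_\delta$-subset.
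\end{abstract}

\section{Introduction}

Let $X$ be a connected space with at least two points. It is \emph{widely-connected} if all of its non-degenerate connected subsets are dense, and \emph{biconnected} if it cannot be partitioned into two non-degenerate connected sets. A point $p$ is a \emph{dispersion point} if $X\setminus\{p\}$ has no non-degenerate connected subset. A space with a dispersion point is biconnected, but it is never widely-connected.\footnote{If $\{U,V\}$ is a separation of $X\setminus\{p\}$, then $U\cup\{p\}$ is connected and not dense.}

Knaster and Kuratowski \cite{kk} discovered biconnected sets, and Swingle \cite{swi} discovered widely-connected ones. Under the Continuum Hypothesis, Miller \cite{mil} found a plane set with both properties, and so a biconnected set with no dispersion point. Rudin's later examples \cite{rud1,rud2} also use additional axioms. Tzannes \cite{tz} gave countable Hausdorff examples, but we know of no earlier metrizable example in ZFC.

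Lipham \cite{lip1} solved a problem of Erd\H{o}s and Cook by finding a completely metrizable widely-connected subset of the bucket-handle continuum. He later made such a set rim-discrete \cite{lip3}. The example in \cite{lip1} is not biconnected, and that paper ends by asking whether every Polish biconnected space has a dispersion point.

In Section \ref{main} we show that the answer is no: \emph{there is a Polish space $X$ which is widely-connected and biconnected} (Theorem \ref{t1}). No extra axiom is needed.

The same space settles a second problem. Mioduszewski asked whether $\beta W$ is indecomposable for each widely-connected $W$, and whether each separable metric widely-connected space has an indecomposable metric compactification. Bellamy conjectured that the latter is true; see \cite[Problems 520 and 521]{bel} and \cite{lip2}. \emph{No compactification of $X$ is indecomposable} (Theorem \ref{t2}), so both answers are negative.

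We do not know whether a space like $X$ can be found in the plane in ZFC, but we come close in two ways. The bucket-handle contains, in ZFC, a widely-connected biconnected set (Theorem \ref{t3}). If $V=L$, then a planar indecomposable continuum has a dense $G_\delta$-subset of this kind (Theorem \ref{t4}). Some hypothesis is needed for the last statement, because it is false under $\mathrm{MA}+\neg\mathrm{CH}$ (Theorem \ref{t5}).

We follow Miller in making connected sets compete for the points of one countable set. The idea of turning every connecting path into a separator is borrowed from the graphs of Aharoni and Thomassen \cite{at}, and the retracing in Section \ref{assembly} imitates the crooked chains of the pseudo-arc. Standard facts from topology and descriptive set theory can be found in \cite{eng,kec}.

\section{Connectible sets}

The proposition below extends \cite[Section 6]{lip1}. As there, the set is obtained by deleting translates of a jump function, a device due to D\k{e}bski \cite{deb}. For $D\subseteq Y\times\R$ we write $D_y=\{r:\langle y,r\rangle\in D\}$.

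\begin{proposition}\label{deb}
Let $Y$ be a zero-dimensional Polish space without isolated points. There is a $G_\delta$-set $D\subseteq Y\times\R$ such that each $\R\setminus D_y$ is countable and dense, and the following holds.

Let $\Omega$ be Polish and let $f:\Omega\to Y$ and $g:\Omega\to\R$ be continuous. Suppose that the fibers of $f$ are non-degenerate continua, that $g$ is constant on no non-degenerate subcontinuum of a fiber, and that
\begin{itemize}
\item[$(*)$] if $y_j\to y$, then each subcontinuum of $f^{-1}\{y\}$ is a limit of continua $L_j\subseteq f^{-1}\{y_j\}$.
\end{itemize}
Then $E=\{z:\langle f(z),g(z)\rangle\in D\}$ is dense in each fiber, and each clopen subset of $E$ is a union of sets $E\cap f^{-1}\{y\}$.
\end{proposition}

\begin{proof}
Let $Q=\{q_n:n<\omega\}$ be dense in $Y$, listed without repetition. Choose $\varepsilon_n:Y\to\{0,1\}$ which is continuous off $q_n$ and takes both values in each punctured neighborhood of $q_n$. Let $F$ be the closure of the graph of $\varphi=\sum 2^{-n}\varepsilon_n$. Then $F_y=\{\varphi(y)\}$ for $y\notin Q$. The section $F_{q_n}$ has two points, at distance $2^{-n}$, and each is a limit of values $\varphi(y_j)$ with $y_j\notin Q$ and $y_j\to q_n$. Let $D$ be the complement of the union of the vertical translates $F+r$, $r\in\mathbb Q$.

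The set $E$ meets each non-degenerate subcontinuum of a fiber, because the $g$-image of such a continuum is an interval. So $E$ is dense in each fiber. Let $\{W_0,W_1\}$ be a clopen partition of $E$, and put $S=\overline{W_0}\cap\overline{W_1}$ and $U_i=\Omega\setminus\overline{W_{1-i}}$. The sets $U_0,S,U_1$ partition $\Omega$. Since $S$ misses $E$, it meets each fiber in a zero-dimensional compact set. Say that a subcontinuum of a fiber \emph{crosses} if it meets both $U_0$ and $U_1$. It suffices to show that nothing crosses.

A crossing continuum $L$ has arbitrarily small crossing subcontinua. Indeed, take small pairwise disjoint closed sets $N_1,\dots,N_k\subseteq L$ whose interiors in $L$ cover $S\cap L$, and whose union omits a point of each $L\cap U_i$. If no component of any $N_j$ crosses, then each $N_j$ splits into disjoint closed sets $N_j^0,N_j^1$ with $U_i\cap\partial_L N_j\subseteq N_j^i$. The two sets $(U_i\cap L\setminus\bigcup_jN_j)\cup\bigcup_jN_j^i$ then separate $L$.

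Hence each crossing continuum meets the closed set $S_0\subseteq S$ of points all of whose neighborhoods contain crossing continua. Suppose $S_0\neq\varnothing$. By the Baire Category Theorem there are an open $N$ and $r\in\mathbb Q$ with
\[\varnothing\ne S_0\cap N\subseteq G:=\{z:\langle f(z),g(z)\rangle\in F+r\}.\]
By $(*)$, $N$ contains a crossing continuum $L$ over some $q_n$. We may take $L$ so small that $g[L]$ omits one of the two points of $(F+r)_{q_n}$. Write that point as $\lim\varphi(y_j)+r$ with $y_j\notin Q$ and $y_j\to q_n$, and let $L_j\to L$ be given by $(*)$. For large $j$, the continuum $L_j$ crosses, lies in $N$, and misses $G$. This is a contradiction.
\end{proof}

\begin{remark}
Taking $\Omega=Y\times[-n,n]$, we see that each clopen subset of $D$ equals $D\cap(U\times\R)$ for some $U\subseteq Y$. Since the sections of $D$ are dense, $U$ is clopen.
\end{remark}

\section{Assembly of the space $X$}\label{assembly}

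We first build a countable graph out of one-way infinite paths, called \emph{rays}. Its vertices will index vertical sections of $D$, and its edges will tell us which sections to glue.

\subsection*{Vertices}
Each vertex has a \emph{time} $t<\omega$. Begin with a sequence of \emph{base vertices} of time $0$ for a ray $\rho$, the \emph{root}, and with countably infinitely many \emph{guards} of each time $t\ge1$. Call a vertex \emph{ordinary} unless it is one of the limit vertices about to be introduced. To each ordinary vertex $x$ and each $n<\omega$ assign a \emph{unit}. It consists of the following new vertices, all with the same time as $x$:
\begin{itemize}
\item a sequence of base vertices for a ray $\eta(x,n)$;
\item a sequence of base vertices for a ray $\lambda(x,n)$, called a \emph{link};
\item a \emph{limit vertex} $v(x,n)$ and an \emph{anchor} $u(x,n)$.
\end{itemize}
Repeat this for $\omega$ generations. The time of a ray or unit is the time of its base vertices.

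\subsection*{The schedule}
For $s\ge1$ we define a ray $\sigma(s)$ and a number $\pi(s)<s$. We call $s$ a \emph{visit} to $\sigma(s)$. List the rays other than $\rho$ as $\alpha_1,\alpha_2,\dots$ so that the time of $\alpha_k$ is less than $k$. Put $\sigma(1)=\rho$, $\pi(1)=0$ and $T_0=1$. Given $T=T_{k-1}\geq k$, let $t$ be the time of $\alpha_k$, and put $c=2T-t+1$ and $T_k=c+T-t$. On the \emph{$k$-th excursion} $(T_{k-1},T_k]$ define
\[\pi(c+i)=t+|i|,\qquad \sigma(c+i)=\begin{cases}\alpha_k& i=0,\\ \sigma(t+|i|)& i\ne0,\end{cases}\qquad(|i|\le T-t).\]
So the schedule retraces its past, turns around at $\alpha_k$, and comes back.

If $s$ is the first visit to a ray, then $\pi(s)$ is the time of that ray. Otherwise $\pi(s)$ is an earlier visit to it. Each ray is visited infinitely often, because infinitely many rays have time $0$. A ray $\alpha_k$ of time $t$ is not visited before $t+3$.

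\subsection*{Edges}
Let $s$ be a visit to a ray $\alpha$. Let $s_0<\dots<s_k=s$ be the visits to $\alpha$ such that $s_0$ is the first visit and $\pi(s_{j+1})=s_j$. For each anchor $u$ of time $s-1$, form a string
\[g_0,\ g_1,\ \dots,\ g_k,\ u,\ g_k',\ \dots,\ g_1',\ g_0',\]
where $g_j$ and $g_j'$ are guards of time $s_j$. Choose the guards so that, over all strings, each guard is used exactly once. List the strings belonging to $\alpha$ in a sequence, place the $i$-th string between the $i$-th and $(i+1)$-st base vertices of $\alpha$, and join consecutive vertices by edges. This completes the ray $\alpha$.

Each unit has two more edges, called \emph{ties}. One joins the first vertices of $\eta(x,n)$ and $\lambda(x,n)$. The other joins $v(x,n)$ to $u(x,n)$. We record two facts.
\begin{itemize}
\item[(E1)] Each edge of a ray $\alpha$ joins a guard of some time $s$, where $\sigma(s)=\alpha$, either to an anchor of time $s-1$ or to a vertex of time $\pi(s)$. The latter is a base vertex if $s$ is the first visit to $\alpha$, and a guard otherwise.
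\item[(E2)] Put $\rho$ first, and compare the other rays by time and then by generation. This order is well-founded. If $x$ has time $t$, then the ray containing $x$ and the ray $\sigma(t+1)$ containing $u(x,n)$ both precede $\eta(x,n)$ and $\lambda(x,n)$.
\end{itemize}

\subsection*{The topology}
Each vertex of $\eta(x,n)$ has \emph{parent} $x$ and \emph{weight} $2^{-n-1}|x|$, where $|x|$ is the weight of $x$. The $i$-th base vertex of $\lambda(x,n)$ has parent $v(x,n)$ and weight $2^{-i-1}$. All other vertices have no parent and have weight $1$. By (E2), each vertex has only finitely many ancestors.

Let $\mathcal V$ be the set of vertices. Identify $x$ with $\sum|y|\mathbf e_y\in\ell^1(\mathcal V)$, where $y$ runs over $x$ and its ancestors. Let $P$ be the closure of $\mathcal V$. The points of $P\setminus\mathcal V$ correspond to infinite lines of descent.

The \emph{cone} $C(x)=\{p\in P:p(x)>0\}$ is clopen and lies within distance $|x|$ of $x$. Cones of distinct vertices of equal weight are uniformly separated, so any union of such cones is clopen. In particular, the union $K(x,n)$ of the cones of the vertices of $\eta(x,n)$ is clopen. For ordinary $x$ we have $C(x)=\{x\}\cup\bigcup_nK(x,n)$ and $K(x,n)\to x$. Likewise, the cones of the base vertices of a link converge to its limit vertex. Thus $P$ is a zero-dimensional Polish space without isolated points.

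\begin{exX}
Let $D\subseteq P\times\R$ be given by Proposition \ref{deb}, and let $J_0,J_1,\dots$ list the rational open intervals. Give the edges $e=\{x,y\}$ distinct \emph{heights} $r_e\in D_x\cap D_y$. We require that the edges of each ray $\eta(z,n)$ have heights in $J_n$, and that the heights of all remaining edges tend to $\infty$. For each edge $e=\{x,y\}$, identify $\langle x,r_e\rangle$ and $\langle y,r_e\rangle$ to a point $[e]$. Let $X$ be the quotient and $q:D\to X$ the quotient map.
\end{exX}

The \emph{column} of a ray $\alpha$ is $\{[e]:e\text{ is an edge of }\alpha\}$. A set $U\subseteq P$ \emph{splits} an edge if it contains exactly one of its endpoints.

\begin{proposition}\label{basic}
The map $q$ is closed, $X$ is Polish and connected, and each non-empty open subset of $X$ contains a column. If $U\subseteq P$ is clopen, then the points $\langle x,r_e\rangle$ with $x\in e$ and $e$ split by $U$ have no accumulation point in $P\times\R$.
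\end{proposition}

\begin{proof}
Let $e_j=\{x_j,y_j\}$ be distinct edges such that $\langle x_j,r_{e_j}\rangle$ converges. The heights are bounded, so almost all $e_j$ lie on rays of the form $\eta(z,n)$, and then $\|x_j-y_j\|=2|x_j|$. Vertices have finite degree, and distinct vertices $x,y$ satisfy $\|x-y\|\ge\min(|x|,|y|)$. Hence $|x_j|\to0$, and $\langle y_j,r_{e_j}\rangle$ has the same limit as $\langle x_j,r_{e_j}\rangle$. This proves the last assertion and shows that $q$ is closed. So $X$ is a perfect image of a Polish space, and is Polish.

A clopen subset of $X$ comes from a clopen $U\subseteq P$ which splits no edge. Each ray lies on one side of $U$, and each limit vertex lies on the same side as its link. So both rays of a unit lie on the same side as its anchor. By (E2) and induction, all vertices lie on the same side as $\rho$. They are dense in $P$, so $X$ is connected.

The preimage of a non-empty open set contains $D\cap(C(x)\times J_n)$ for some ordinary $x$ and some $n$. The open set then contains the column of $\eta(x,n)$.
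\end{proof}

\section{Connected subsets of $X$}

We will show that deleting one column destroys every connected subset of $X$. Given a connected $Z\subseteq X$, let $Y$ be the projection of $q^{-1}[Z]$ to $P$. Call a vertex \emph{idle} if it is not an accumulation point of $Y$.

\begin{proposition}\label{cut}
Let $U\subseteq P$ be clopen. Let $I$ be a set of idle vertices which contains an endpoint of each edge $e$ such that $[e]\in Z$ and $U$ splits $e$. Then $Y\setminus I$ is contained in $U$ or disjoint from $U$.
\end{proposition}

\begin{proof}
For each such edge choose an endpoint $x_e\in I$ and an open interval $H_e\ni r_e$ whose endpoints are not in $D_{x_e}$. Take these intervals with lengths tending to $0$, and so short that the sets $N_e=q^{-1}[Z]\cap(\{x_e\}\times H_e)$ are pairwise disjoint and each contains only one glued point. Each $N_e$ is clopen in $q^{-1}[Z]$, because $x_e$ is idle. The family is locally finite by Proposition \ref{basic}. So the symmetric difference of $q^{-1}[Z]\cap(U\times\R)$ and $\bigcup N_e$ is clopen in $q^{-1}[Z]$. It is also saturated, so it is empty or all of $q^{-1}[Z]$.
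\end{proof}

The next proposition contains everything we need from the retracing.

\begin{proposition}\label{sched}
Let $A$ be the set of visits to a ray $\alpha^*$, let $t<\omega$, and let $m$ be the least member of $A$ above $t$. Let $\mathcal R$ be a set of rays of time $t$, none of which is visited at a time $\le m$. Then there is a set $\Theta\subseteq(m,\infty)$ of times, containing the first visit to each ray in $\mathcal R$, such that for each $s\ge1$ with $s\notin A$:
\begin{itemize}
\item[\rm(i)] $s\in\Theta$ if and only if $s-1\in\Theta$;
\item[\rm(ii)] if $\pi(s)\in\Theta$, then $s\in\Theta$;
\item[\rm(iii)] if $s\in\Theta$ and $\pi(s)\notin\Theta$, then either $s$ is the first visit to a ray in $\mathcal R$, or $s$ is not a first visit and $t<\pi(s)<m$.
\end{itemize}
\end{proposition}

\begin{proof}
A \emph{block} is an interval $[a,b)$ where $a$ and $b$ are consecutive members of $A$. It is \emph{short} if $a$ and $b$ lie in the same excursion.

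Let $\alpha_k\in\mathcal R$, with first visit $c>m$. Then $m\le T_{k-1}$. For otherwise $m$ lies in the $k$-th excursion before $c$, and $\pi(m)$ is a member of $A$ between $t$ and $m$. It follows that
\[L_k=[\,c-(m-t),\ c+(m-t)\,)\]
is a short block lying above $m$. Each $s\in L_k\setminus A$ satisfies one of the alternatives in (iii).

Now let $[a,b)$ be any short block, and suppose that $s\notin A$ and $\pi(s)\in[a,b)$. We claim that the block $B$ containing $s$ is short and that $\pi[B\setminus A]\subseteq[a,b)$. Let $s$ lie in the $k$-th excursion. Then $a\le\pi(s)\le T_{k-1}$, and so $b\le T_{k-1}$ by shortness. Along this excursion $\pi$ moves in steps of one, and it equals $T_{k-1}$ at both ends. So, moving away from $s$ in either direction, $\pi$ reaches $b$ within the excursion. It does so away from the center, hence at a member of $A$. Also, $\pi$ can drop below $a$ only by taking the value $a$ away from the center, again at a member of $A$. This proves the claim.

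Let $\Theta$ be the smallest union of blocks which contains the sets $L_k$ and satisfies (ii). Then (i) is clear. By the claim and induction, all blocks of $\Theta$ are short and (iii) holds.
\end{proof}

\begin{proposition}\label{key}
Each non-degenerate connected subset of $X$ meets every column.
\end{proposition}

\begin{proof}
Let $Z$ be connected and disjoint from the column of $\alpha^*$. Let $A$ be the set of visits to $\alpha^*$. We first show that each ordinary vertex $w$ is idle. Let $t$ be the time of $w$, and $m$ the least member of $A$ above $t$. By induction on $m-t$, we may assume that the set $I$ of guards with times in $(t,m)$ consists of idle vertices. These guards lie on finitely many rays, so $I$ is closed in $P$.

Let $\mathcal U_n$ be the smallest set of units which contains the unit of $\langle w,n\rangle$ and all units assigned to ordinary vertices of its members. The sets $\mathcal U_n$ are pairwise disjoint. Suppose that $w$ is not idle. Then we can fix $n$ such that $Y$ meets $K(w,n)$ and no ray of a unit in $\mathcal U_n$ is visited at a time $\le m$. Apply Proposition \ref{sched} to these rays to get $\Theta$.

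Let $\mathcal E$ consist of the vertices of the units in $\mathcal U_n$ and all vertices with times in $\Theta$. Note that $\mathcal E$ misses $I\cup\{w\}$. Call a ray \emph{inner} if its base vertices are in $\mathcal E$. The ray $\alpha^*$ is not inner, since it is visited at time $m$.

\smallskip
\emph{All vertices of an inner ray are in $\mathcal E$.} Its first visit is in $\Theta$, by the choice of $\Theta$ or by (ii). By (ii) so are its later visits. This accounts for its guards, and (i) accounts for its anchors. Consequently $\mathcal E$ contains all descendants of its members. So the open set $U=\bigcup_{x\in\mathcal E}C(x)$ satisfies $U\cap\mathcal V=\mathcal E$ and contains $K(w,n)$.

\smallskip
\emph{$U$ is closed.} By (iii) and induction, if $s\in\Theta\setminus A$, then $\sigma(s)$ is inner or is among $\sigma(t+1),\dots,\sigma(m)$. A guard of time $s$ lies on $\sigma(s)$, and an anchor of time $s$ lies on $\sigma(s+1)$. Using (i), we see that an ordinary vertex of $\mathcal E$ which is on no inner ray is a guard or anchor on one of $\sigma(t+1),\dots,\sigma(m)$. A vertex on an inner ray other than $\eta(w,n)$ either has no parent or has its parent in $\mathcal E$. Therefore $U$ is the union of $K(w,n)$, some cones of parentless vertices, and some cones of guards and anchors on finitely many rays. Only finitely many weights occur here, so $U$ is closed.

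\smallskip
\emph{If $U$ splits an edge $e$ which is not on $\alpha^*$, then $e$ has an endpoint in $I$.} The edge is not a tie, and is not on an inner ray. By (E1), it joins a guard $g$ of time $s\notin A$ to a vertex $x$. Assume $g\notin I$. Then $s\ne t+1$. So if $x$ were an anchor of time $s-1$, then (i) would put both or neither of $g$ and $x$ in $\mathcal E$. Hence $x$ is a guard or base vertex of time $\pi(s)$. As its ray is not inner, $x\in\mathcal E$ exactly when $\pi(s)\in\Theta$. By (ii), we must have $s\in\Theta$ and $\pi(s)\notin\Theta$. By (iii) and (E1), $x\in I$.

\smallskip
Now Proposition \ref{cut} applies. Since $Y$ meets $K(w,n)\subseteq U\setminus I$, we get $Y\subseteq U\cup I$. But $U\cup I$ is closed and omits $w$. So $w$ is idle after all.

Each edge has an ordinary endpoint. So Proposition \ref{cut} applies to every clopen subset of $P$, with $I$ the set of all ordinary vertices. It shows that $Y$ has at most one point outside $\mathcal V$. Thus $Z$ is covered by countably many closed zero-dimensional sets $q[\{y\}\times D_y]$. By the countable sum theorem, $Z$ has at most one point.
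\end{proof}

\section{Answers to the questions of Lipham and Mioduszewski}\label{main}

\begin{theorem}\label{t1}
The Polish space $X$ is widely-connected and biconnected. In fact, any two non-degenerate connected subsets of $X$ intersect.
\end{theorem}

\begin{proof}
By Propositions \ref{basic} and \ref{key}, $X$ is widely-connected.

Suppose that $Z$ and $Z'$ are disjoint non-degenerate connected subsets. Both meet every column. After exchanging them if necessary, there are edges $e_0$ and $e_\rho$ of $\rho$, in this order, with $[e_0]\in Z$ and $[e_\rho]\in Z'$. On each link $\lambda$ choose an edge $e_\lambda$ with $[e_\lambda]\in Z'$.

Color the vertices of $\rho$ with $0$ before $e_\rho$ and with $1$ after it. Continue by induction along the order in (E2). The ray $\eta(x,n)$, and the part of $\lambda=\lambda(x,n)$ before $e_\lambda$, receive the color of $x$. The rest of $\lambda$, and $v(x,n)$, receive the color of $u(x,n)$.

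The coloring is constant on the cone of each ordinary vertex, and constant near each limit vertex. So it extends to a clopen partition of $P$. The only edges which can be split are $e_\rho$ and the $e_\lambda$, and their points are not in $Z$. Hence all of $Z$ has one color. But $[e_0]$ has color $0$, while $Z$ meets the column of $\eta(x,0)$ for a vertex $x$ of color $1$. This is a contradiction.
\end{proof}

\begin{theorem}\label{t2}
No Hausdorff compactification of $X$ is indecomposable.
\end{theorem}

\begin{proof}
For a ray $\alpha\ne\rho$ of time $t$, let $\alpha^-=\sigma(t+1)$. By (E2), joining each $\alpha$ to $\alpha^-$ makes the set of rays into a tree rooted at $\rho$. The rays $\sigma(s)$ and $\sigma(s+1)$ are always equal or adjacent in this tree. Indeed, they are equal at the start of an excursion and adjacent at its center, and otherwise they repeat an earlier consecutive pair. It follows that if $x$ lies on $\alpha\neq\rho$, then $\eta(x,n)^-$ is equal or adjacent to $\alpha$.

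Let $b_0,b_1$ be two base vertices of $\rho$, and put $K_i=K(b_i,0)$. Each ray is contained in $K_i$ or disjoint from it. Also $\eta(b_i,0)^-=\rho$. By the previous paragraph and induction, if $\alpha\subseteq K_i$, then the last ray before $\rho$ in the sequence $\alpha,\alpha^-,\alpha^{--},\dots$ is contained in $K_i$. So for $\alpha\subseteq K_0$, this sequence avoids $K_1$.

Let $O_i=\{z\in X:q^{-1}\{z\}\subseteq K_i\times\R\}$. These are disjoint non-empty open sets. A clopen subset of $X\setminus O_1$ comes from a clopen $U\subseteq P\setminus K_1$ which splits no edge contained in $P\setminus K_1$. Links and limit vertices lie outside $K_1$. So if $\alpha$ and $\alpha^-$ both avoid $K_1$, then they lie on the same side of $U$. Thus all vertices of $K_0$ lie on the same side as $\rho$. Hence $O_0$ is contained in one quasi-component of $X\setminus O_1$.

Let $\gamma X$ be a compactification, and let $O\subseteq\gamma X$ be open with $O\cap X=O_1$. Quasi-components of the compact space $\gamma X\setminus O$ are connected. One of them contains $\overline{O_0}$, so it is a proper subcontinuum of $\gamma X$ with non-empty interior. Therefore $\gamma X$ is decomposable.
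\end{proof}

\begin{remark}
In the terminology of \cite{lip2}, we have shown that $X$ is not strongly indecomposable. The last paragraph of the proof is the argument of \cite[Lemmas 2 and 3]{lip2}.
\end{remark}

\section{Biconnected sets in the plane}

Let $K$ be the bucket-handle continuum and $C$ the Cantor set. The non-degenerate proper subcontinua of $K$ are arcs. As in \cite{lip1}, the complement of a certain Cantor set in $K$ is a disjoint union of open copies $K_0,K_1,\dots$ of $C\times(0,1)$.

\begin{exM}
A \emph{box} is a set $V\times I\subseteq K_0$, where $V\subseteq C$ is non-empty and clopen and $I$ is a closed interval. We define a tree of boxes, starting at level $0$ with two disjoint boxes of the form $C\times I$.

Given $B=V\times I$, pick two heights $r<r'$ inside the middle third of $I$. Call $V\times\{r,r'\}$ the \emph{rim} of $B$, and fix a countable dense subset $\Delta_B$ of it. For each $\delta=\langle c,h\rangle\in\Delta_B$, partition $V\setminus\{c\}$ into clopen sets $V_{\delta,i}\to c$ of at most half the diameter of $V$. Choose closed intervals $I_{\delta,i,\varepsilon}$ $(\delta\in\Delta_B,\ i<\omega,\ \varepsilon<2)$ which are pairwise disjoint, lie in the middle third of $I$, miss $r$ and $r'$, and converge to $h$ as $i\to\infty$. The children of $B$ are the boxes $V_{\delta,i}\times I_{\delta,i,\varepsilon}$.

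Let $\Lambda$ be the set of points lying in infinitely many boxes. It misses all rims. For $x\in\Lambda$, let $\operatorname{code}(x)\in2^\omega$ record the successive values of $\varepsilon$. This is a Borel function.

Enumerate $\bigcup_B\Delta_B$ as $\{\delta_n:n<\omega\}$. For $a\in2^\omega$ put $R_a=\{\delta_n:a(2n)=1\}$, and call $a$ \emph{admissible} if $R_a$ meets every rim. For such $a$, select both boxes of level $0$. Whenever a box $B$ of level $k$ is selected, select the first point $\delta$ of $R_a\cap\Delta_B$ and the children $V_{\delta,i}\times I_{\delta,i,a(k)}$, $i<\omega$. Let $\Gamma_a$ consist of the selected points and the points lying in infinitely many selected boxes. Then $\Gamma_a$ is the union of the graphs of two continuous functions on $C$, and the selected points are dense in it. Its other points are in $\Lambda$ and have code $a$.

The heights of the rims and of $\Lambda$ form a nowhere dense set $H$. Indeed, an open interval which meets $H$ contains the interval of some box, and the outer thirds of that interval miss $H$. Let $T\subseteq(0,1)\setminus H$ be countable and dense. In every $K_i$ take the \emph{lines} $C\times\{t\}$, $t\in T$. Choose a countable dense subset of each line, so that the projections of these subsets to $C$ are pairwise disjoint. Let $\Delta$ be the union of these subsets and the sets $\Delta_B$.

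Finally, fix $\mathcal C\subseteq2^\omega$ such that
\begin{itemize}
\item[$(\dagger)$] $\mathcal C$ has no uncountable analytic subset, and each $R\subseteq\{\delta_n:n<\omega\}$ equals $R_a$ for some $a\in\mathcal C$.
\end{itemize}
Any Bernstein set will do. Let $N$ be the union of the rims, the lines, and the sets $\Gamma_a$ for admissible $a\in\mathcal C$. Put $M=\Delta\cup(K\setminus N)$. This set is comeager in $K$.
\end{exM}

\begin{theorem}\label{t3}
The plane set $M$ is widely-connected and biconnected. Any two non-degenerate connected subsets of $M$ share a point of $\Delta$.
\end{theorem}

\begin{proof}
Suppose $\{W_0,W_1\}$ is a separation of $M$. The compact set $S=\overline{W_0}\cap\overline{W_1}$ is non-empty and lies in $N\setminus\Delta$. Its complement is the disjoint union of the open sets $U_i=K\setminus\overline{W_{1-i}}$. The codes of the points of $S\cap\Lambda$ form an analytic subset of $\mathcal C$, so there are only countably many of them. Hence $S$ is covered by countably many graphs of continuous functions on clopen subsets of $C$, and $\Delta$ meets each graph in a dense set.

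By the Baire Category Theorem, some $\langle c,r\rangle\in S$ has a neighborhood $V\times[a,b]$ in which $S$ is contained in one such graph $\gamma$. Shrink $V$ so that each of $V\times\{a\}$ and $V\times\{b\}$ lies in a single $U_i$. Each vertical segment of $V\times[a,b]$ meets $S$ at most once. So if both ends lay in $U_i$, the neighborhood would miss $U_{1-i}$, which is impossible. Thus every such segment meets $S$. Then $S$ contains the part of $\gamma$ over $V$, and hence a point of $\Delta$. This contradiction shows that $M$ is connected.

Each arc in $K$ contains a vertical segment of some $K_i$. That segment meets infinitely many lines, at most one of them in a point of $M$. So $M$ contains no arc. A non-degenerate connected subset of $K$ which is not dense contains an arc, so $M$ is widely-connected.

Let $Z,Z'\subseteq M$ be non-degenerate and connected. Being dense in $K$, they meet every closed set which separates $K$. In particular $R=Z\cap\{\delta_n:n<\omega\}$ meets every rim. So $R=R_a$ for some admissible $a\in\mathcal C$. The set $\Gamma_a$ separates $K$, and $\Gamma_a\cap M\subseteq R$. Hence $Z'$ meets $R$.
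\end{proof}

To make this example complete we use the following theorem of Lewis \cite{lew}; see also \cite[Sections 2, 3 and 5]{bs}. \emph{For each chainable continuum $K$ there are a chainable continuum $\widehat K$ and an open surjection $f:\widehat K\to K$ whose fibers are pseudo-arcs, such that each subcontinuum of $\widehat K$ lies in a fiber or is a union of fibers.} Chainable continua are planar \cite{bing}. For the bucket-handle $K$, the continuum $\widehat K$ is indecomposable, since proper subcontinua have proper images.

\begin{theorem}\label{t4}
If $V=L$, then the plane continuum $\widehat K$ has a dense $G_\delta$-subset which is widely-connected and biconnected.
\end{theorem}

\begin{proof}
G\"odel's classical argument provides a coanalytic $\mathcal C$ satisfying $(\dagger)$. The relation ``$w$ codes the least ordinal $\xi$ with $x\in L_\xi$'' is $\Sigma^1_2$, so it is the projection of a coanalytic set of triples $\langle x,w,y\rangle$. By Kond\^o's theorem, that set contains the coanalytic graph of a function $x\mapsto\langle w,y\rangle$ defined on all of $2^\omega$. Analytic subsets of this graph are countable, by the boundedness theorem. Put $x$ on the even digits and $\langle w,y\rangle$ on the odd ones to get $\mathcal C$.

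The set of $x\in\Lambda$ such that $a=\operatorname{code}(x)$ is admissible and $x\in\Gamma_a$ is Borel. Therefore $N$ is coanalytic and $M$ is analytic.

As $\dim\widehat K=1$, Hurewicz's theorem gives a map $g:\widehat K\to\R$ with zero-dimensional level sets. The map $f$ has property $(*)$. To see this, let $L\subseteq f^{-1}\{y\}$ be a continuum and $y_j\to y$. Since $f$ is open, there are continua $L_j\subseteq f^{-1}\{y_j\}$ which approach a point of $L$ and whose sizes, measured by a Whitney map, tend to the size of $L$. By hereditary indecomposability of $f^{-1}\{y\}$, each subsequential limit equals $L$.

We now choose three $G_\delta$-subsets of $\widehat K$. First, let $Y\subseteq M\setminus\Delta$ be a zero-dimensional dense $G_\delta$ in $K$. Let $E\subseteq f^{-1}[Y]$ be given by Proposition \ref{deb}. It is dense in $\widehat K$.

Next, since $f$ is open, there are a finite open cover $\{V_k\}$ of $K$ and open intervals $I_k$ with $I_k\subseteq g[f^{-1}\{y\}]$ for all $y\in V_k$. The analytic set $V_k\cap M\setminus(Y\cup\Delta)$ is the projection of a $G_\delta$-set $G_k\subseteq K\times(I_k\setminus\mathbb Q)$. Let $G=\{z:\langle f(z),g(z)\rangle\in\bigcup G_k\}$.

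Finally, choose $t_k\in I_k$. The compact zero-dimensional set $F=\bigcup g^{-1}\{t_k\}$ meets every fiber. Over the $n$-th point of $\Delta$ choose one point outside $F$ and within $1/n$ of $F$. These points form a set $\widehat\Delta$, which is a $G_\delta$ because $\widehat\Delta\cup F$ is compact.

Let $W=E\cup G\cup\widehat\Delta$, so that $f[W]=M$. A separation of $W$ would partition $Y$ into non-empty sets $Y_0,Y_1$, by Proposition \ref{deb}. Since $M$ is connected, some $z\in W$ has $f(z)\in\overline{Y_0}\cap\overline{Y_1}$. But $f$ is open and $E$ is dense in each fiber over $Y$, so $z$ lies in the closure of both sides. Thus $W$ is connected.

Let $Z\subseteq W$ be non-degenerate and connected. Within one fiber, the values of $g$ on $W$ fill no interval, so $Z$ does not lie in a fiber. Hence $f[Z]$ is dense in $K$, and $\overline Z=\widehat K$. For two such sets, the images share a point of $\Delta$ by Theorem \ref{t3}. Only one point of $W$ lies over it, so the two sets intersect.
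\end{proof}

\section{An obstruction under Martin's Axiom}

The next theorem shows that, consistently, every space as in Theorem \ref{t1} fails to have an indecomposable metric compactification.

\begin{theorem}\label{t5}
Assume $\mathrm{MA}+\neg\mathrm{CH}$. Each dense connected analytic subset $W$ of an indecomposable metric continuum $K$ is the union of two disjoint dense connected sets.
\end{theorem}

\begin{proof}
A \emph{cut} is a pair $\langle A,B\rangle$ of proper closed subsets covering $K$. A set is dense and connected if and only if it meets $A\cap B$ for every cut. Let $\mathcal S$ be the set of sequences $\langle A,B,H_0,H_1,\dots\rangle$ of compact sets such that $\langle A,B\rangle$ is a cut and $W\cap A\cap B\subseteq\bigcup H_n$. It is coanalytic, so it is covered by the ranges of $\aleph_1$ continuous maps $\omega^\omega\to\mathcal S$.

Let $\mathbb P$ consist of the pairs $p=\langle p^0,p^1\rangle$ of disjoint sets, each a finite union of proper subcontinua of $K$, ordered by reverse inclusion. It is $\sigma$-centered, since $p^0$ and $p^1$ can be enclosed in disjoint finite unions of basic open sets.

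Fix $i<2$ and one of the maps, $s\mapsto\langle A_s,B_s,H^s_0,H^s_1,\dots\rangle$. A triple $\langle p,t,k\rangle\in\mathbb P\times\omega^{<\omega}\times\omega$ is \emph{legal} if $p^i$ misses the closure of $\bigcup\{H^s_n:s\supset t,\ n<k\}$. By recursion, a legal triple has \emph{rank at most $\xi$} if, for densely many $p'\le p$, all legal $\langle p',t',k+1\rangle$ with $t'\supsetneq t$ have rank less than $\xi$.

\smallskip
\emph{Every legal triple has a rank.} Suppose not. Let $\mathcal W$ be the set of $\langle p,t,k\rangle$ such that for each $p'\le p$ there is an unranked legal $\langle p',t',k+1\rangle$ with $t'\supsetneq t$. An unranked legal triple enters $\mathcal W$ when its condition is suitably strengthened. So $\mathcal W\ne\varnothing$, and
\begin{itemize}
\item[$(\ddagger)$] if $\langle p,t,k\rangle\in\mathcal W$ and $p'\le p$, then there are $t'\supsetneq t$ and $p''\le p'$ such that $\langle p',t',k+1\rangle$ is legal and $\langle p'',t',k+1\rangle\in\mathcal W$.
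\end{itemize}
Iterating $(\ddagger)$ and using continuity, we find $\langle p,t,k\rangle\in\mathcal W$ and non-empty open sets $O,O'$ such that $\overline O\cap A_s=\varnothing$ and $O'\cap B_s=\varnothing$ for all $s\supset t$. Composants are meager, so some $y_0\in O'$ is in no composant that meets $p^{1-i}$. Hence $y_0$ belongs to a clopen subset $V$ of $K\setminus O$ which misses $p^{1-i}$.

We construct successively finer finite clopen partitions $\mathcal P_j$ of $V$, with $\mathcal P_0=\{V\}$. To each $U\in\mathcal P_j$ we attach $\langle p_U,t_U,k+j\rangle\in\mathcal W$ such that $U\cap p_U^{1-i}=\varnothing$, starting with $\langle p,t,k\rangle$. Given $U$ and a component $L$ of $U$, add $L$ to $p_U^i$ and apply $(\ddagger)$ to get $t'$ and $p''$. Some clopen neighborhood of $L$ in $U$ misses $(p'')^{1-i}$ and all $H^s_n$ with $s\supset t'$ and $n\le k+j$. Finitely many of these neighborhoods cover $U$. Make them disjoint to obtain $\mathcal P_{j+1}$ and its triples.

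For $y\in V$ let $s(y)$ be the union of the sequences $t_U$ with $y\in U$. Then $s$ is continuous, and $y\notin H_n^{s(y)}$ for all $n$. Put
\[A=\{y\in V:y\in A_{s(y)}\},\qquad B=\{y\in V:y\in B_{s(y)}\}\cup\overline{K\setminus V}.\]
The closed set $A$ misses $\overline O$, so it lies in the interior of $V$. Also $y_0\notin B$. Thus $\langle A,B\rangle$ is a cut. Each $y\in A\cap B$ lies in $A_{s(y)}\cap B_{s(y)}$ but in no $H_n^{s(y)}$, so it is not in $W$. This contradicts the connectedness of $W$.

\smallskip
For each legal triple, consider the dense set of conditions which are incompatible with $p$ or witness the rank of the triple. Choose $\mathbb P_0\subseteq\mathbb P$ of size at most $\aleph_1$ which contains $\langle\varnothing,\varnothing\rangle$ and is closed under unions of compatible pairs. By closing off, arrange that these sets are dense in $\mathbb P_0$ for all $p\in\mathbb P_0$, both values of $i$, and all of the $\aleph_1$ maps. By MA, some filter $G\subseteq\mathbb P_0$ meets them all. The sets $R^i=\bigcup_{p\in G}p^i$ are disjoint.

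No member of $\mathcal S$ has all of its sets $H_n$ disjoint from $R^i$. For if $s$ were a parameter for such a member, we could choose $p_k\in G$ and $t_k\subset s$ so that the triples $\langle p_k,t_k,k\rangle$ are legal and have strictly decreasing ranks.

Let $\langle A,B\rangle$ be a cut such that $T=W\cap A\cap B$ misses $R^i$. We claim that $T\setminus R^{1-i}$ has size $\mathfrak c$. Otherwise the analytic set $T$ is covered by fewer than $\mathfrak c$ compact sets which miss $R^i$. Under MA, countably many of them then cover $T$,\footnote{Write $T$ as a continuous image of $\omega^\omega$, and discard the basic open sets whose images are covered by countably many members of the family. If anything remains, it is a Polish space covered by fewer than $\mathfrak c$ nowhere dense sets.} contrary to the previous paragraph.

There are only $\mathfrak c$ cuts. So, by recursion, for each cut as in the claim we can choose two new points of $T\setminus(R^0\cup R^1)$. Let $Z$ consist of $W\cap R^0$ and the first point of each pair. Both $Z$ and $W\setminus Z$ meet $A\cap B$ for every cut.
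\end{proof}

\section{Related questions}

Theorems \ref{t1} and \ref{t4} leave the following open.

\begin{question}
Does ZFC prove that the plane contains a biconnected $G_\delta$-set without a dispersion point?
\end{question}

By Theorem \ref{t5}, a widely-connected example would also give, under $\mathrm{MA}+\neg\mathrm{CH}$, a negative answer to the planar case of Bellamy's problem (compare \cite{lip2}).

\begin{question}
Does each widely-connected plane set have an indecomposable metric compactification?
\end{question}

\begin{thebibliography}{99}
\bibitem{at} R. Aharoni and C. Thomassen, Infinite, highly connected digraphs with no two arc-disjoint spanning trees, J. Graph Theory 13 (1989), 71--74.
\bibitem{bel} D. P. Bellamy, Questions in and out of context, in: Open Problems in Topology II, Elsevier, 2007.
\bibitem{bing} R. H. Bing, Snake-like continua, Duke Math. J. 18 (1951), 653--663.
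\bibitem{bs} J. P. Boro\'nski and M. Smith, Continuous curves of nonmetric pseudo-arcs and semi-conjugacies to interval maps, arXiv:1701.01862.
\bibitem{deb} W. D\k{e}bski, Note on a problem by H. Cook, Houston J. Math. 17 (1991), 439--441.
\bibitem{eng} R. Engelking, General Topology, Heldermann, 1989.
\bibitem{kec} A. S. Kechris, Classical Descriptive Set Theory, Springer, 1995.
\bibitem{kk} B. Knaster and C. Kuratowski, Sur les ensembles connexes, Fund. Math. 2 (1921), 206--255.
\bibitem{lew} W. Lewis, Continuous curves of pseudo-arcs, Houston J. Math. 11 (1985), 91--99.
\bibitem{lip1} D. S. Lipham, Widely-connected sets in the bucket-handle continuum, Fund. Math. 240 (2018), 161--174.
\bibitem{lip2} D. S. Lipham, On indecomposability of $\beta X$, arXiv:1703.06862.
\bibitem{lip3} D. S. Lipham, Dispersion points and rational curves, Proc. Amer. Math. Soc. 148 (2020), 2671--2682.
\bibitem{mil} E. W. Miller, Concerning biconnected sets, Fund. Math. 29 (1937), 123--133.
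\bibitem{rud1} M. E. Rudin, A connected subset of the plane, Fund. Math. 46 (1958), 15--24.
\bibitem{rud2} M. E. Rudin, A biconnected set in the plane, Topology Appl. 66 (1995), 41--48.
\bibitem{swi} P. M. Swingle, Two types of connected sets, Bull. Amer. Math. Soc. 37 (1931), 254--258.
\bibitem{tz} V. Tzannes, Two countable, biconnected, not widely connected Hausdorff spaces, Internat. J. Math. Math. Sci. 22 (1999), 251--258.
\end{thebibliography}

\end{document}
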